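\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Sharp annealed and quenched survival asymptotics for a quantum particle in one-dimensional random traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum particle hops on $\Z$ and is absorbed by traps placed independently at random.
We prove that its mean survival probability is $\exp\{-(A+o(1))t^{1/4}\}$ and identify $A$, for every density and every strength of the traps.
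This establishes the exponent predicted by Parris and the amplitude predicted by Krapivsky, Luck and Mallick.
We also prove that, for almost every fixed configuration, the survival probability is $\exp\{-(B+o(1))t/(\log t)^3\}$, and we identify $B$.
Both constants are expressed through the smallest possible loss at the reflection of a slow wave from a finite pattern of traps.
\end{abstract}

\section{Introduction and main results}

This article is about the survival of a quantum particle among static absorbing traps.
The particle hops coherently between neighboring sites of $\Z$, and a trap acts on it as an imaginary potential.
The model describes excitons at low temperature and is a basic example of a continuous-time quantum walk with losses; see M\"ulken and Blumen~\cite{MB} for a review.

Fix $p\in(0,1)$ and $\gamma>0$.
Let $(V(x))_{x\in\Z}$ be independent, with $\P(V(x)=\gamma)=p$ and $\P(V(x)=0)=1-p$.
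We call $x$ a trap if $V(x)=\gamma$, and we put $\nu=-\log(1-p)$.
The Hamiltonian is the bounded operator
\[
 (H\psi)(x)=\psi(x+1)+\psi(x-1)-iV(x)\psi(x)
\]
on $\ell^2(\Z)$.
A particle started at $x$ survives until time $t$ with probability
\[
 u(t,x)=\|e^{-itH}\delta_x\|^2 .
\]
This is a nonincreasing function of $t$.
Our goal is its exact logarithmic behavior, both after averaging over $V$ (annealed) and for fixed $V$ (quenched).

The answer involves one constant, which we now define.
Write $\nabla\phi(x)=\phi(x+1)-\phi(x)$ and $\Delta\phi(x)=\nabla\phi(x)-\nabla\phi(x-1)$.
A \emph{wall} is a word $W=(v_1,\dots,v_m)\in\{0,\gamma\}^m$ with $m\ge1$ and $v_1=v_m=\gamma$.
For $a,b\in\C$, the problem
\begin{equation}\label{wall}
 \Delta\phi(x)=iv_x\phi(x)\quad(1\le x\le m),\qquad \nabla\phi(0)=a,\quad\nabla\phi(m)=b
\end{equation}
has a unique solution, by \eqref{green} below.
Set
\[
 Q_W(a,b)=\sum_{x=1}^m v_x|\phi(x)|^2,\qquad \beta=\beta(\gamma)=\inf_W Q_W(0,1).
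\]
Thus $\beta$ is the least loss that a wave of unit slope can suffer at a wall.
Lemma~\ref{lem-wall} shows that $0<\beta<\infty$.
For computations, $Q_W(0,1)=-\Im(1/w_m)$, where $w_0=0$ and $w_x=iv_x+w_{x-1}/(1+w_{x-1})$.

Our first result concerns the average.

\begin{thm}\label{thm-ann}
For all $p\in(0,1)$ and $\gamma>0$,
\[
 \lim_{t\to\infty}t^{-1/4}\log\E[u(t,0)]=-\frac43\bigl(24\pi^2\beta\nu^3\bigr)^{1/4}.
\]
\end{thm}

The second one concerns a fixed configuration and a fixed starting point.

\begin{thm}\label{thm-que}
For all $p\in(0,1)$, $\gamma>0$ and $x\in\Z$,
\[
 \P\textrm{-a.s.}\qquad \lim_{t\to\infty}\frac{(\log t)^3}{t}\log u(t,x)=-8\pi^2\beta\nu^3 .
\]
\end{thm}

\begin{rem}
A trap-free interval of length $n$ between two nearly optimal walls has probability about $e^{-\nu n}$.
It carries a mode whose amplitude decays at rate about
\begin{equation}\label{eps}
 \e_n=4\pi^2\beta n^{-3}.
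\end{equation}
The exponent in Theorem~\ref{thm-ann} is the minimum of $\nu n+2\e_nt$ over $n$.
The exponent in Theorem~\ref{thm-que} is $2\e_nt$ at $n=\nu^{-1}\log t$.
\end{rem}

We close this section by comparing our results with earlier work, starting with the history.
For a classical random walk, the annealed asymptotics is due to Donsker and Varadhan~\cite{DV}.
The quenched asymptotics is due to Sznitman~\cite{Szn} for Brownian motion and to Antal~\cite{Ant} on the lattice.
In one dimension the scales are $t^{1/3}$ and $t/(\log t)^2$, and the constants do not depend on the strength of the traps.
For a quantum particle, Parris~\cite{Par} found the decay rate $n^{-3}$ and predicted the exponent $1/4$.
Krapivsky, Luck and Mallick~\cite[Section~6.2]{KLM} observed that the prefactor of $n^{-3}$ depends on the traps surrounding the interval.
They optimized it by means of a Riccati recursion and so predicted the amplitude.
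The picture in Remark~1 and the definition of $\beta$ are theirs, up to normalization.
We know of no published proof of this prediction, and of no earlier result on its quenched counterpart.
Higher dimensions are not treated here.

We turn to the methods.
Since $H$ is not normal and $e^{-itH}$ does not preserve positivity, neither the Rayleigh--Ritz principle nor a probabilistic Feynman--Kac formula is available.
For the upper bounds, one has to show that no configuration does better than a single interval.
This is a real issue: traps placed at the nodes of a standing wave form a mirror with arbitrarily small loss.
Proposition~\ref{prop} shows, with the sharp constant, that such mirrors do not repay their length.
From the resulting Lifshitz tail we pass to the almost sure upper bound as in Fukushima~\cite[Section~2]{Fuk}, by a cutoff at distance of order $t$ and the Borel--Cantelli lemma.
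For the quenched lower bound, the difficulty is that modes of different intervals may have nearly equal energies and cancel each other.
We avoid separating their eigenvalues, and work instead with a truncated Laplace transform of the wave function.

\section{Proof of the upper bounds}

We begin with the properties of walls.
If a term $g(x)$ is added to the right-hand side of the equation in~\eqref{wall}, summation by parts gives
\begin{equation}\label{green}
 \sum_{x=1}^{m-1}|\nabla\phi(x)|^2+i\sum_{x=1}^m v_x|\phi(x)|^2
 =b\,\overline{\phi(m)}-a\,\overline{\phi(1)}-\sum_{x=1}^m g(x)\overline{\phi(x)} .
\end{equation}
When $a=b=0$ and $g=0$, this forces $\phi=0$.
Hence~\eqref{wall} is uniquely solvable, with or without $g$.

\begin{lem}\label{lem-wall}
Let $M=\min(\gamma^{-1},\gamma^{-1/2})$. Then $M/8\le\beta\le M$, and every wall $W$ has the following properties.
\begin{itemize}
\item[(i)] $\sqrt{Q_W}$ is a seminorm on $\C^2$, and $Q_W(a,b)\le(|a|+|b|)^2/\gamma$.
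\item[(ii)] $Q_W(a,0)\ge\beta|a|^2$ and $Q_W(0,b)\ge\beta|b|^2$.
\item[(iii)] $Q_W(a,b)\ge\frac\beta8(|a|-|b|)^2$.
\end{itemize}
\end{lem}

\begin{proof}
Write $Q=Q_W(a,b)$.
The solution is linear in $(a,b)$, so $\sqrt{Q_W}$ is a seminorm.
By~\eqref{green},
\begin{equation}\label{Qup}
 Q\le|a||\phi(1)|+|b||\phi(m)|\le(|a|+|b|)\sqrt{Q/\gamma}.
\end{equation}
This proves (i) and $\beta\le\gamma^{-1}$.
Part (ii) follows from the definition of $\beta$ and reflection.

Let $\rho$ be the root of $\rho+\rho^{-1}=2+i\gamma$ with $|\rho|>1$, so that $|\rho-1|^2=\gamma|\rho|$.
For the wall made of $m$ traps, $\phi(x)=\rho^{x-m}/(\rho-1)$ solves~\eqref{wall} with $(a,b)=(\rho^{-m},1)$.
Letting $m\to\infty$ in the first inequality of~\eqref{Qup} and using (i), we get $\beta\le|\rho-1|^{-1}\le\gamma^{-1/2}$.

It remains to prove $Q\ge\frac M8(|a|-|b|)^2$, which gives both (iii) and $\beta\ge M/8$.
We may assume that $b$ is real and $b\ge|a|$.
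Let $x_1<\dots<x_r$ be the traps of $W$.
Put $s_0=a$ and $s_l=\nabla\phi(x_l)$.
The function $\phi$ is linear between traps, and $s_l-s_{l-1}=i\gamma\phi(x_l)$.
The Cauchy--Schwarz inequality therefore gives
\[
 |b-s_l|\le\sqrt{(r-l)\gamma Q}.
\]
Fix an integer $j\ge2$.
If $r\le j$, then $b-|a|\le\sqrt{j\gamma Q}$.
Suppose that $r>j$ and that $\sigma=b-\sqrt{j\gamma Q}$ is positive.
Then the values of $\Re\phi$ at the last $j$ traps increase by at least $\sigma$ at each step, and so $Q\ge\gamma\sigma^2j(j^2-1)/12$.
In all cases,
\[
 b-|a|\le B_j\sqrt Q,\qquad B_j=\sqrt{j\gamma}+\sqrt{\frac{12}{\gamma j(j^2-1)}} .
\]
For $\gamma\ge1$ we have $B_2^2\le8\gamma$.
For $\gamma<1$ take $j=\lceil2\gamma^{-1/2}\rceil\ge3$ and put $\lambda=j\sqrt\gamma\in[2,3]$.
Then
\[
 B_j\le\gamma^{1/4}\bigl(\lambda^{1/2}+\sqrt{27/2}\,\lambda^{-3/2}\bigr).
\]
The bracket decreases on $[2,3]$ and is less than $2.72<\sqrt8$ at $\lambda=2$.
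Thus $B_j^2\le8/M$ in both cases.
\end{proof}

Until the end of Section~3 we fix $\theta\in(0,1/100)$ and an integer $R\ge1+8/(\gamma\theta)^2$.
A \emph{run} is a set of $2R$ consecutive traps.
We also fix an integer $K$ so large that, for large $n$, a given interval of $Kn$ sites contains no run with probability at most $e^{-\nu n}$.
The constants $c,C>0$ may depend on $p$, $\gamma$ and $\theta$.

Call a site $x$ \emph{$n$-exceptional} if the window $[x,x+Kn)$ has one of the following properties:
\begin{itemize}
\item it contains no run;
\item it contains disjoint trap-free intervals, each of at least $\sqrt n$ sites, with more than $(1-\theta)n$ sites in total.
\end{itemize}
There are at most $K\sqrt n$ such intervals, and so $e^{o(n)}$ ways to place them.
Hence
\begin{equation}\label{tail}
 \P(x\textrm{ is $n$-exceptional})\le\exp\{-(1-\theta)\nu n+o(n)\}.
\end{equation}
Adding traps never creates an exceptional site.
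A configuration is \emph{$n$-tame} if it has no $n$-exceptional site.

Let $I$ be a finite interval, and let $I^\circ$ be $I$ without its endpoints.
We call $I$ \emph{$n$-observable} if, for all $E\in[-3,3]$ and all $\phi:I\to\C$,
\begin{equation}\label{obs}
 (1+\theta)\e_n\sum_I|\phi|^2\le\sum_IV|\phi|^2+n^{5/2}\sum_{I^\circ}|(H-E)\phi|^2 .
\end{equation}
Here $\e_n$ is given by~\eqref{eps}.
The next proposition is the heart of the upper bounds.

\begin{prop}\label{prop}
The following holds for all large $n$.
Suppose that $2R\le|I|\le Kn$, that the first $R$ and the last $R$ sites of $I$ are traps, and that the left endpoint of $I$ is not $n$-exceptional.
Then $I$ is $n$-observable.
\end{prop}

\begin{proof}
Suppose that~\eqref{obs} fails along a sequence $n\to\infty$, for some $V$, $I$, $E$ and $\phi$ depending on $n$.
Replacing $\phi$ by $(-1)^x\overline{\phi(x)}$ changes the sign of $E$, so we may assume $E\ge0$.
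Normalize $\sum_I|\phi|^2=n^3$, and put $f=(H-E)\phi$ on $I^\circ$.
Then
\begin{equation}\label{eqn}
 \Delta\phi=(E-2)\phi+iV\phi+f\quad\textrm{on }I^\circ,
\end{equation}
and
\begin{equation}\label{small}
 \mathcal L:=\sum_IV|\phi|^2\le(1+\theta)4\pi^2\beta,\qquad
 \|f\|_2=O(n^{-5/4}),\qquad\|f\|_1=O(n^{-3/4}).
\end{equation}
In particular $\phi=O(1)$ at every trap.
This includes the first two and the last two sites of $I$.
A \emph{gap} is an interval $[y,y']$ between two consecutive traps of $I$, and its length is $y'-y$.

\medskip\noindent
\emph{Step 1: the wavelength is of order $n$.}
Multiply~\eqref{eqn} by $\overline\phi$, sum over $I^\circ$ and take real parts.
This gives
\[
 \sum|\nabla\phi|^2=(2-E)(n^3-O(1))+O(n^{1/4}).
\]
By the Poincar\'e inequality on $I$, the left-hand side is at least $cn$.
Hence $E=2\cos k$ with $c/n\le k\le\pi/2$.

To bound $k$ from above, we use the quantity that is conserved by the free equation:
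\[
 T(x)=|\phi(x+1)-\phi(x)\cos k|^2+|\phi(x)|^2\sin^2k\ \asymp\ |\nabla\phi(x)|^2+k^2|\phi(x)|^2 .
\]
Let $S^2$ be the maximum of $T$ over the bonds of $I$.
Then $|\nabla\phi|\le CS$ and $|\phi|\le CS/k$, so the normalization gives
\begin{equation}\label{Slow}
 kn\le CS .
\end{equation}
Next,~\eqref{eqn} yields
\begin{equation}\label{force}
 T(x)-T(x-1)=\Re\Bigl[\overline{(\nabla\phi(x)+\nabla\phi(x-1))}\,\bigl(iV(x)\phi(x)+f(x)\bigr)\Bigr].
\end{equation}
On a gap $[y,y']$, the mean of $\nabla\phi$ has modulus at most $|\phi(y)|+|\phi(y')|$.
By~\eqref{eqn}, its oscillation is at most $CSk(y'-y)+\sum_{y<x<y'}|f(x)|$.
Since also $|\nabla\phi|\le CS$ and $\min(1,s^2)\le s$ for $s\ge0$, we obtain
\[
 \max_{y\le x<y'}|\nabla\phi(x)|^2\le C\Bigl(|\phi(y)|^2+|\phi(y')|^2+S^2k(y'-y)+\Bigl(\sum_{y<x<y'}|f(x)|\Bigr)^2\Bigr).
\]
The sum of these bounds over all gaps is at most $C(1+S^2kn)$.
Now sum~\eqref{force} from the left end of $I$, where $T=O(1)$.
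The Cauchy--Schwarz inequality and~\eqref{small} give
\[
 S^2\le C\bigl(1+S\sqrt{kn}\bigr)+o(S).
\]
Together with~\eqref{Slow}, this shows that $k\asymp1/n$ and $S=O(1)$.

\medskip\noindent
\emph{Step 2: the mass lies in the long gaps.}
Call a gap \emph{long} if its length is at least $1/k$, and \emph{short} otherwise.
The number of long gaps is bounded.
On an interval of length $l$, the Dirichlet Green function of $-\Delta$ has entries at most $l/4$ and row sums at most $l^2/8$.
Since $2-E\le k^2$, it follows from~\eqref{eqn} and~\eqref{small} that
\begin{equation}\label{short}
 \phi=O(n^{1/4})\quad\textrm{uniformly on the short gaps.}
\end{equation}
So the short gaps carry mass $o(n^3)$.
On a long gap $[y,y']$, variation of constants gives, for some $\sigma=O(1)$,
\begin{equation}\label{long}
\begin{split}
 \phi(x)&=\sigma k^{-1}\sin k(x-y)+O(n^{1/4})\qquad(y\le x\le y'),\\
 \nabla\phi(x)&=\sigma\cos k(x-y)+o(1)\qquad(y\le x<y').
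\end{split}
\end{equation}

Pass to a subsequence along which the number $m$ of long gaps is constant and $kn\to\varkappa\in(0,\infty)$.
We may also assume that, for the $j$-th long gap from the left, $(y'-y)/n\to l_j$ and $|\sigma|\to s_j$.
Call the gap \emph{active} if $s_j>0$.
Since $\phi(y')=O(1)$, \eqref{long} shows that $\varkappa l_j$ is a positive multiple of $\pi$ for every active gap.
Consequently, in every long gap, $|\nabla\phi|$ tends to $s_j$ on both the first and the last bond.
The normalization becomes
\[
 1=\frac1{2\varkappa^2}\sum_js_j^2l_j .
\]
Put $s=\max_js_j>0$, and let $l$ be the sum of the $l_j$ over the active gaps.
Then $q=\varkappa l/\pi$ is an integer, and it is at least the number of active gaps.
Moreover $l\le1-\theta$, because the left endpoint of $I$ is not exceptional.
The normalization gives $1\le s^2l^3/(2\pi^2q^2)$, and hence
\begin{equation}\label{mass}
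 \frac{s^2}{q^2}\ge\frac{2\pi^2}{(1-\theta)^3}.
\end{equation}

\medskip\noindent
\emph{Step 3: the loss occurs in walls.}
Among the bonds joining the first $R$ sites of $I$, choose one on which $|\nabla\phi|^2\le4\mathcal L/(\gamma(R-1))$.
Do the same among the last $R$ sites.
Take the sites between these two bonds and remove the interiors of the long gaps.
What remains consists of walls $W_0,\dots,W_m$.
Let $a_j$ and $b_j$ be the values of $\nabla\phi$ on the bonds entering and leaving $W_j$.

On $W_j$, the function $\phi$ solves~\eqref{wall} with the extra term $g=f+(E-2)\phi$.
By~\eqref{small} and~\eqref{short}, $\|g\|_1=O(n^{-3/4})$ there.
Let $\phi_1$ be the solution with the same $g$ and with $a=b=0$, and put
\[
 D=\sum|\nabla\phi_1|^2+\sum V|\phi_1|^2 .
\]
Identity~\eqref{green} gives $D\le\sqrt2\,\|g\|_1\max|\phi_1|$.
Also $\max|\phi_1|^2\le CnD$, because the wall contains a trap and has at most $Kn$ sites.
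Thus $D=O(n^{-1/2})$, and therefore
\[
 \sum_{j=0}^mQ_{W_j}(a_j,b_j)\le\mathcal L+o(1).
\]
Now replace $a_0$ and $b_m$ by $0$, and call the resulting terms $Q_j$.
By Lemma~\ref{lem-wall}(i), the square root of the sum changes by at most $\sqrt{8\mathcal L}/(\gamma\sqrt{R-1})\le\theta\sqrt{\mathcal L}$.
Hence
\begin{equation}\label{lossup}
 \limsup\sum_jQ_j\le(1+\theta)^3\,4\pi^2\beta .
\end{equation}

\medskip\noindent
\emph{Step 4: several gaps do no better than one.}
Put $s_0=s_{m+1}=0$.
By Lemma~\ref{lem-wall},
\[
 \liminf Q_j\ge\frac\beta8(s_j-s_{j+1})^2,
\]
and the factor $1/8$ can be dropped if $s_j=0$ or $s_{j+1}=0$.
Choose a gap with $s_j=s$, and consider the maximal string of consecutive active gaps containing it.
Let $q_-$ and $q_+$ be the numbers of gaps of this string to the left and to the right of the chosen one.
Then $q\ge1+q_-+q_+$.
On either side, the sequence $(s_j)$ falls from $s$ to $0$ in $q_\pm+1$ steps.
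The last step has weight $\beta$ and the others have weight $\beta/8$.
By the Cauchy--Schwarz inequality,
\[
 \liminf\sum_jQ_j\ge\beta s^2\Bigl(\frac1{1+8q_-}+\frac1{1+8q_+}\Bigr).
\]
We claim that the bracket is at least $2/q^2$.
If $q_-=q_+=0$, it equals $2$.
If exactly one of them vanishes, it exceeds $1$, while $q\ge2$.
Otherwise $q\ge3$, and by convexity the bracket is at least $2/(4q-3)\ge2/q^2$.
With~\eqref{mass} we obtain
\[
 \liminf\sum_jQ_j\ge\frac{4\pi^2\beta}{(1-\theta)^3},
\]
which contradicts~\eqref{lossup}.
\end{proof}

Suppose that $V$ is $n$-tame.
Starting from any given run, we can choose disjoint runs in both directions so that consecutive midpoints are at most $Kn$ apart.
By Proposition~\ref{prop}, cutting at these midpoints splits $\Z$ into $n$-observable intervals.
The next lemma turns such a partition into resolvent bounds.
We write $H_J$ for the restriction of $H$ to $\ell^2(J)$.

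\begin{lem}\label{lem-res}
Let $n$ be large.
Let $J$ be $\Z$ or a half-line, and suppose that $J$ is a disjoint union of $n$-observable intervals.
Then $z-H_J$ is invertible whenever $\Im z\ge-\e_n$, and for all $X,Y\subset J$,
\begin{equation}\label{CT}
 \|1_X(z-H_J)^{-1}1_Y\|\le Cn^3\exp\{-c\,n^{-3}\dist(X,Y)\}.
\end{equation}
Moreover, $\|e^{-itH_J}\|\le Cn^3e^{-\e_nt}$ for $t\ge0$.
\end{lem}

\begin{proof}
Let $r=(H_J-z)\phi$.
We claim that $\|r\|\ge\frac12\theta\e_n\|\phi\|$.
If $|\Re z|\ge3$ or $\Im z\ge\e_n$, this follows from the numerical range of $H_J$.
In the remaining case, the imaginary part of $\langle\phi,r\rangle$ gives
\[
 \sum V|\phi|^2\le\e_n\|\phi\|^2+\|\phi\|\|r\|.
\]
Summing~\eqref{obs} over the partition, with $E=\Re z$, we get
\[
 \theta\e_n\|\phi\|^2\le\|\phi\|\|r\|+2n^{5/2}\bigl(\|r\|^2+\e_n^2\|\phi\|^2\bigr).
\]
Since $n^{5/2}\e_n\to0$, the claim follows.

The adjoint of $H_J-z$ is its complex conjugate, so it obeys the same bound.
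Hence $H_J-z$ is invertible, and its inverse has norm at most $Cn^3$.
Conjugating $H_J$ by $\exp\{\eta\min(\dist(\cdot,Y),\dist(X,Y))\}$ changes it by $O(\eta)$ in norm.
Taking $\eta=cn^{-3}$ gives~\eqref{CT}; this is the argument of Combes and Thomas~\cite{CT}.
Finally, write $e^{-itH_J}$ as a Cauchy integral over the boundary of the rectangle $|\Re z|\le3+\gamma$, $-3-\gamma\le\Im z\le-\e_n$.
This gives the last assertion.
\end{proof}

We also need the finite speed of propagation.
Put $L=\lceil10(2+\gamma)t\rceil$.
If $H'$ comes from a configuration that agrees with $V$ on $[x-L,x+L]$, then $H^j\delta_x=(H')^j\delta_x$ for $j\le L$.
The exponential series then shows that, for large $t$,
\begin{equation}\label{cone}
 \|e^{-itH}\delta_x-e^{-itH'}\delta_x\|\le e^{-t}.
\end{equation}
Let $\tilde V$ be equal to $V$ on $[-L,L]$ and to $\gamma$ elsewhere, and let $\tilde H$ be its Hamiltonian.
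By Lemma~\ref{lem-res} and~\eqref{cone},
\begin{equation}\label{ubound}
 u(t,0)\le Cn^6e^{-2\e_nt}+2e^{-2t}\qquad\textrm{if $\tilde V$ is $n$-tame}.
\end{equation}
By~\eqref{tail}, for large $n$,
\begin{equation}\label{lif}
 \P(\tilde V\textrm{ is not $n$-tame})\le Ct\exp\{-(1-\theta)\nu n+o(n)\}.
\end{equation}

We can now prove the upper bound in Theorem~\ref{thm-ann}.
Fix a large $n_0$, and apply~\eqref{ubound} with the least $n\ge n_0$ for which $\tilde V$ is $n$-tame.
Such an $n$ exists, because $\tilde V$ has only finitely many trap-free sites.
Using~\eqref{lif} with $n-1$ in place of $n$, we get
\[
 \E[u(t,0)]\le Ce^{-ct}+Ct\sum_{n>n_0}e^{-\theta\nu n/2}\exp\{-(1-2\theta)\nu n-2\e_nt\}.
\]
For every $\mu>0$,
\begin{equation}\label{min}
 \min_{y>0}\bigl(\mu y+8\pi^2\beta t\,y^{-3}\bigr)=\frac43\bigl(24\pi^2\beta\mu^3t\bigr)^{1/4}.
\end{equation}
The upper bound follows by taking $\mu=(1-2\theta)\nu$ and letting $\theta\to0$.

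For Theorem~\ref{thm-que} we may take $x=0$, by stationarity.
Choose $n=\lceil(1+2\theta)\nu^{-1}\log t\rceil$.
Then the right-hand side of~\eqref{lif} is $O(t^{-c})$, which is summable along $t_j=e^{\sqrt j}$.
So, almost surely,~\eqref{ubound} holds at $t=t_j$ for all large $j$.
Since $u(\cdot,0)$ is nonincreasing and $t_{j+1}/t_j\to1$, letting $\theta\to0$ gives the upper bound.

\section{Proof of the lower bounds}

Fix a wall $W$ with $Q_W(0,1)\le(1+\theta)\beta$, and let $W^*$ be its mirror image.
The \emph{$n$-cavity} is the word
\[
 \gamma^R\;0^h\;W\;0^n\;W^*\;0^h\;\gamma^R,\qquad h=\lfloor\sqrt n\rfloor,
\]
where an exponent denotes repetition.
It occurs on a given interval of the right length with probability $e^{-\nu n+o(n)}$.
Throughout this section $n'=\lfloor3n/4\rfloor$, so that $\e_{n'}\ge2.3\,\e_n$.

\begin{lem}\label{lem-ev}
Let $n$ be large.
Suppose that $V$ is the $n$-cavity on an interval $\mathcal C$.
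Let $V^\circ$ be obtained from $V$ by filling $\mathcal C$ with traps, and suppose that $V^\circ$ is $n'$-tame.
Then $H$ has an eigenvalue $z_0$ with
\[
 |z_0|\le3,\qquad \Im z_0\ge-(1+2\theta)\e_n .
\]
Its eigenfunction $\phi$, normalized by $\max_{\mathcal C}|\phi|=1$, satisfies
\begin{equation}\label{decay}
 \|\phi\,1_{\{\dist(\cdot,\mathcal C)\ge D\}}\|\le n^4e^{-cD/n^3}\qquad(D\ge0).
\end{equation}
\end{lem}

\begin{proof}
Label the central trap-free sites $1,\dots,n$.
Let $\ell$ be the value, at the last site of $W$, of the solution of~\eqref{wall} with $(a,b)=(0,1)$.
By~\eqref{green}, $\Im\ell=-Q_W(0,1)$.
For $w$ in the disc $|w-2\ell|\le\beta$, put
\[
 \zeta=\frac{\pi}{n+1+w},\qquad z=2\cos\zeta .
\]
Then
\begin{equation}\label{imz}
 \Im z=2\pi^2n^{-3}\Im w+O(n^{-4}).
\end{equation}
In particular $|\Im z|\le2\e_n$.
All limits below are uniform in $w$ and in $V$.

Let $y$ be the $R$-th site of $\mathcal C$, and let $J=(-\infty,y]$.
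In $V^\circ$, the first $2R$ sites of $\mathcal C$ form a run.
Hence $J$ is a disjoint union of $n'$-observable intervals.
Define $\phi_-=(z-H_J)^{-1}\delta_y$ on $J$ and $\phi_-(y+1)=1$, and continue $\phi_-$ to the right as a solution of $H\phi_-=z\phi_-$.
It is analytic in $w$ and square summable at $-\infty$.
Summing~\eqref{obs} over $J$ gives $\sum_JV|\phi_-|^2\ge2.3\,\e_n\sum_J|\phi_-|^2$ for large $n$.
Therefore
\[
 \Im\bigl(\overline{\phi_-(y)}\,\nabla\phi_-(y)\bigr)=\sum_J(V+\Im z)|\phi_-|^2\ge\frac\gamma8|\phi_-(y)|^2 .
\]
It follows that $\nabla\phi_-(y)\ne0$ and $|\phi_-(y)/\nabla\phi_-(y)|\le8/\gamma$.

The next $h$ sites are trap-free, and $h\to\infty$ while $\zeta h\to0$.
At the first site $x$ of $W$, we thus have $\phi_-(x)/\nabla\phi_-(x-1)\sim h$.
Since $W$ is fixed and $z\to2$, the function $\phi_-/\phi_-(x)$ converges on $W$ and the two adjacent sites to a nonzero solution of~\eqref{wall} with $a=0$.
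By uniqueness, that solution has $b\ne0$.
Consequently
\[
 \ell_-:=\frac{\phi_-(0)}{\nabla\phi_-(0)}\to\ell .
\]
On $[0,n+1]$, the function $\phi_-$ is a multiple of $\sin(\zeta x+\alpha_-)$, where
\[
 \alpha_-=\arctan\frac{\ell_-\sin\zeta}{1+\ell_-(1-\cos\zeta)}=\zeta(\ell+o(1)).
\]

In the same way there is a solution $\phi_+$ that is square summable at $+\infty$.
On $[0,n+1]$ it is a multiple of $\sin(\zeta(n+1-x)+\alpha_+)$, with $\alpha_+=\zeta(\ell+o(1))$.
The two solutions are proportional if $\zeta(n+1)+\alpha_-+\alpha_+=\pi$, that is, if
\[
 w=(\alpha_-+\alpha_+)/\zeta .
\]
The right-hand side is analytic in $w$ and tends to $2\ell$.
By Rouch\'e's theorem there is a solution $w=2\ell+o(1)$.
By~\eqref{imz}, it gives an eigenvalue with $\Im z_0=-(4\pi^2Q_W(0,1)+o(1))n^{-3}$, as required.

Finally, let $H^\circ$ be the Hamiltonian of $V^\circ$.
Then $\phi=i(z_0-H^\circ)^{-1}(V^\circ-V)\phi$, and~\eqref{decay} follows from~\eqref{CT}.
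\end{proof}

The lower bound in Theorem~\ref{thm-ann} is now quick.
Let $n$ be the integer part of the minimizer in~\eqref{min} with $\mu=\nu$.
Let $\mathcal C$ be an interval containing $0$ whose length is that of the $n$-cavity.
Consider the event that $V$ is the $n$-cavity on $\mathcal C$ and that $V^\circ$ has no $n'$-exceptional site in $[-3L,3L]$.
These two requirements are independent.
By~\eqref{tail} the second has probability tending to one, so the event has probability $e^{-\nu n+o(n)}$.

On this event, apply Lemma~\ref{lem-ev} to the configuration equal to $V$ on $[-2L,2L]$ and to $\gamma$ elsewhere.
Call its Hamiltonian $H'$, and choose $x\in\mathcal C$ with $|\phi(x)|=1$.
Since $H'$ is a symmetric matrix,
\[
 \sum_y\phi(y)\,(e^{-itH'}\delta_x)(y)=e^{-itz_0}\phi(x).
\]
By~\eqref{decay} and~\eqref{cone}, we get $u(t,x)\ge\frac12n^{-8}e^{-2(1+2\theta)\e_nt}$.
Stationarity then gives
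\[
 \E[u(t,0)]=\frac1{|\mathcal C|}\sum_{x\in\mathcal C}\E[u(t,x)]\ge\exp\{-\nu n-2(1+2\theta)\e_nt-o(n)\}.
\]
Letting $\theta\to0$ completes the proof of Theorem~\ref{thm-ann}.

\medskip
We turn to the lower bound in Theorem~\ref{thm-que}, again with $x=0$.
Put
\[
 n=\lfloor(1-\theta)\nu^{-1}\log t\rfloor,\qquad D=\lfloor t^{2/3}\rfloor .
\]
By~\eqref{tail}, a given site is $n'$-exceptional with probability at most $t^{-0.73}$ when $t$ is large.
We claim that the following hold with probability $1-O(t^{-c})$.
\begin{itemize}
\item[(a)] One can make $\tilde V$ an $n'$-tame configuration by adding at most $t^{0.3}$ traps.
\item[(b)] No site of $[-2D,2D]$ is $n'$-exceptional.
\item[(c)] There is an interval $\mathcal C\subset[1,t^{1-\theta/2}]$ on which $V$ is the $n$-cavity, and the corresponding $V^\circ$ has no $n'$-exceptional site within distance $2D$ of $\mathcal C$.
\end{itemize}
For (a), fill with traps the window of every $n'$-exceptional site of $\tilde V$.
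The mean number of added traps is at most $t^{0.28}$, so Markov's inequality applies.
Property (b) follows from a union bound.
For (c), divide $[1,t^{1-\theta/2}]$ into disjoint intervals whose length is that of the cavity.
The number of those carrying the cavity is binomial, with mean $m_t=t^{\theta/2+o(1)}$.
The number of those that carry it and violate the second requirement has mean at most $m_tt^{-0.06}$.
Chebyshev's and Markov's inequalities give (c).

By the Borel--Cantelli lemma, almost surely (a)--(c) hold at $t=t_j=e^{\sqrt j}$ for all large $j$.
We fix such a configuration and such a time.
It suffices to show that
\begin{equation}\label{goal}
 \|e^{-it\tilde H}\delta_0\|>e^{-(1+5\theta)\e_nt}.
\end{equation}
Indeed, the lower bound then follows from~\eqref{cone}, the monotonicity of $u$, and $\theta\to0$.

Write $\H_j=\{z:\Im z\ge-(1+j\theta)\e_n\}$.
The operator $\tilde H$ may have many eigenvalues in these half-planes, and they may be very close to each other.
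The next lemma shows that they have a limited effect on solutions that depend analytically on $z$.

\begin{lem}\label{lem-growth}
Let $j\in\{2,3\}$.
Let $\xi$ be an entire function with values in $\ell^2(\Z)$ that is bounded on $\H_{j+1}$.
If $\|(z-\tilde H)\xi(z)\|\le M_0$ on $\H_{j+1}$, then $\|\xi(z)\|\le M_0\exp\{t^{1/3}\}$ on $\H_j$.
\end{lem}

\begin{proof}
For $|z|\ge3+\gamma$ this is clear, because $\|\tilde H\|\le2+\gamma$.

By (a), $\tilde H=H_*+i\gamma\Pi$.
Here $H_*$ comes from an $n'$-tame configuration, and $\Pi$ is the projection onto a set of $N\le t^{0.3}$ sites.
By Lemma~\ref{lem-res}, $G_*(z)=(z-H_*)^{-1}$ is analytic on a neighborhood of $\H_4$, and its norm on $\H_4$ is at most $Cn^3$.
Put
\[
 F(z)=\det(1-i\gamma\Pi G_*(z)\Pi).
\]
Where $F\ne0$, we have
\[
 (z-\tilde H)^{-1}=G_*+i\gamma\,G_*\Pi(1-i\gamma\Pi G_*\Pi)^{-1}\Pi G_* .
\]
Hence $|F|\le\Lambda$ and $|F|\,\|(z-\tilde H)^{-1}\|\le\Lambda$ on $\H_4$, with $\Lambda=(Cn^3)^{N+2}$.
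Also $\|G_*(2i\gamma)\|\le1/(2\gamma)$, and so $|F(2i\gamma)|\ge2^{-N}$.

Let $P_z$ be the harmonic measure of $\H_{j+1}$ seen from $z$.
If $z\in\H_j$ and $|z|\le3+\gamma$, the formula for the Poisson kernel gives $P_z\le Cn^3P_{2i\gamma}$.
The functions $\log\|\xi\|$ and $\log|F|$ are subharmonic and bounded above.
Therefore
\begin{align*}
 \log\frac{\|\xi(z)\|}{M_0}
 &\le\int\log\frac\Lambda{|F|}\,dP_z
 \le Cn^3\int\log\frac\Lambda{|F|}\,dP_{2i\gamma}\\
 &\le Cn^3\log\frac{\Lambda}{|F(2i\gamma)|}\le Cn^3(N+2)\log n .
\end{align*}
This is less than $t^{1/3}$ for large $t$.
\end{proof}

Suppose now that~\eqref{goal} is false.
Define the entire function
\[
 \chi(z)=-i\int_0^te^{izs}e^{-is\tilde H}\delta_0\,ds,
\]
and write $\chi(z;x)$ for its coordinates.
It is bounded on $\H_4$.
There it satisfies
\begin{equation}\label{chi}
 (z-\tilde H)\chi(z)=\delta_0-e^{izt}e^{-it\tilde H}\delta_0=\delta_0+O(\tau),\qquad\tau=e^{-\theta\e_nt},
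\end{equation}
where error terms are measured in $\ell^2$.
By Lemma~\ref{lem-growth}, $\|\chi\|\le2e^{t^{1/3}}$ on $\H_3$.

With $\mathcal C$ as in (c), apply Lemma~\ref{lem-ev} to the configuration equal to $V$ within distance $D$ of $\mathcal C$ and to $\gamma$ elsewhere.
We obtain $z_0\in\H_2$, a function $\phi$, and a site $x_0\in\mathcal C$ with $|\phi(x_0)|=1$.
By~\eqref{decay},
\begin{equation}\label{quasi}
 \|\phi\|\le n^4,\qquad\|(z_0-\tilde H)\phi\|\le e^{-\sqrt t}.
\end{equation}
We will derive two incompatible bounds on $\chi(z_0;0)$.

For the upper bound, we move the source in~\eqref{chi} from $0$ to $x_0$.
Define entire functions by
\begin{gather*}
 \chi_0(z)=\chi(z;0)\,\chi(z),\qquad \chi_1(z)=1_{[1,\infty)}\chi(z)+\chi(z;1)\,\chi(z),\\
 \chi_{y+1}(z)=(\tilde H+i\tilde V(y))\chi_y(z)-\chi_{y-1}(z)\qquad(y\ge1).
\end{gather*}
They are bounded on $\H_3$.
By~\eqref{chi},
\[
 (z-\tilde H)1_{[1,\infty)}\chi(z)=\chi(z;0)\delta_1-\chi(z;1)\delta_0+O(\tau).
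\]
Also $\delta_{y+1}=(\tilde H+i\tilde V(y))\delta_y-\delta_{y-1}$.
Induction on $y$ therefore gives, on $\H_3$,
\[
 (z-\tilde H)\chi_y(z)=\chi(z;0)\,\delta_y+O\bigl(C^{y}e^{t^{1/3}}\tau\bigr).
\]
For $y=x_0\le t^{1-\theta/2}$, the error is at most $e^{-\sqrt t}$, because $\e_nt\asymp t/(\log t)^3$.
A second application of Lemma~\ref{lem-growth} yields $\|\chi_{x_0}(z_0)\|\le3e^{2t^{1/3}}$.
Now take $z=z_0$ and $y=x_0$ in the last display, multiply by $\phi$, and sum over $\Z$.
Since $\tilde H$ is symmetric,~\eqref{quasi} gives
\begin{equation}\label{tiny}
 |\chi(z_0;0)|\le\bigl(3e^{2t^{1/3}}+n^4\bigr)e^{-\sqrt t}.
\end{equation}

For the lower bound, let $H_+$ be the Hamiltonian on $[1,\infty)$ of the configuration equal to $V$ on $[1,D]$ and to $\gamma$ beyond.
Cut this half-line at the midpoint of the first run.
The initial piece does not depend on $t$ once $t$ is large, and it ends with two traps.
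Solving the equation backwards from these two traps shows that this piece is $n'$-observable for large $t$.
By (b) and Proposition~\ref{prop}, the rest of the half-line splits into $n'$-observable intervals.
So~\eqref{CT} applies to $H_+$.

By~\eqref{chi}, the restriction of $\chi(z_0)$ to $[1,\infty)$ satisfies
\[
 (z_0-H_+)\chi(z_0)=\chi(z_0;0)\,\delta_1+O(\tau)+r,
\]
where $r$ is supported in $(D,\infty)$ and $\|r\|\le2\gamma e^{t^{1/3}}$.
Hence
\[
 |\chi(z_0;1)|\le Cn^3|\chi(z_0;0)|+o(1).
\]
The same bound holds for $\chi(z_0;-1)$.
By~\eqref{tiny}, all three values $\chi(z_0;-1)$, $\chi(z_0;0)$ and $\chi(z_0;1)$ are then $o(1)$.
But~\eqref{chi} at the origin reads
\[
 (z_0+iV(0))\chi(z_0;0)-\chi(z_0;1)-\chi(z_0;-1)=1+O(\tau).
\]
This is a contradiction.
So~\eqref{goal} holds, and Theorem~\ref{thm-que} is proved.

\section{Examples}

We look at the constant $\beta$ in the two extreme regimes.

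\subsection{Strong traps}

Let $\phi$ solve~\eqref{wall} with $(a,b)=(0,1)$, and write $Q=Q_W(0,1)$.
At every trap, $|\phi|\le\sqrt{Q/\gamma}$.
So the slope just before the last trap has modulus at most $2\sqrt{Q/\gamma}$, and the jump of the slope at that trap has modulus at most $\sqrt{\gamma Q}$.
Their sum equals $1$.
Together with Lemma~\ref{lem-wall}, this gives
\[
 \frac{\gamma}{(\gamma+2)^2}\le\beta\le\frac1\gamma .
\]
As $\gamma\to\infty$, the constants in Theorems~\ref{thm-ann} and~\ref{thm-que} are therefore asymptotic to
\[
 -\frac43\Bigl(\frac{24\pi^2\nu^3}{\gamma}\Bigr)^{1/4}\qquad\textrm{and}\qquad-\frac{8\pi^2\nu^3}{\gamma}.
\]
Both tend to zero, because a very strong trap reflects the particle instead of absorbing it.

\subsection{Weak traps}

For $\gamma\le1$, Lemma~\ref{lem-wall} gives $\frac18\gamma^{-1/2}\le\beta\le\gamma^{-1/2}$.
In this regime a very thick block of traps is not the best wall.
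Let $W$ consist of $m$ consecutive traps.
The solution of~\eqref{wall} with $a=0$ is a multiple of $\cosh(\mu(x-\frac12))$, where $2\cosh\mu=2+i\gamma$.
If $\gamma\to0$ and $m\sqrt{2\gamma}\to y\in(0,\infty)$, it follows that
\[
 \sqrt{2\gamma}\,Q_W(0,1)\to\frac{\sinh y+\sin y}{\cosh y-\cos y}.
\]
The right-hand side tends to $1$ as $y\to\infty$, but it equals $\tanh(\pi/2)<0.92$ at $y=\pi$.
Hence
\[
 \limsup_{\gamma\to0}\sqrt{2\gamma}\,\beta(\gamma)\le\tanh(\pi/2).
\]
The optimization over walls thus changes the leading constants in both theorems.

\begin{thebibliography}{9}

\bibitem{Ant} P.~Antal, Enlargement of obstacles for the simple random walk, \emph{Ann. Probab.} 23 (1995), 1061--1101.

\bibitem{CT} J.~M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan, On the number of distinct sites visited by a random walk, \emph{Comm. Pure Appl. Math.} 32 (1979), 721--747.

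\bibitem{Fuk} R.~Fukushima, From the Lifshitz tail to the quenched survival asymptotics in the trapping problem, \emph{Electron. Commun. Probab.} 14 (2009), 435--446.

\bibitem{KLM} P.~L.~Krapivsky, J.~M.~Luck and K.~Mallick, Survival of classical and quantum particles in the presence of traps, \emph{J. Stat. Phys.} 154 (2014), 1430--1460; arXiv:1311.6298.

\bibitem{MB} O.~M\"ulken and A.~Blumen, Continuous-time quantum walks: models for coherent transport on complex networks, \emph{Phys. Rep.} 502 (2011), 37--87.

\bibitem{Par} P.~E.~Parris, One-dimensional trapping kinetics at zero temperature, \emph{Phys. Rev. Lett.} 62 (1989), 1392--1395.

\bibitem{Szn} A.-S.~Sznitman, Brownian asymptotics in a Poissonian environment, \emph{Probab. Theory Related Fields} 95 (1993), 155--174.

\end{thebibliography}

\end{document}
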